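\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\iso}{\cong}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Coh}{\mathfrak{Coh}}
\newcommand{\Fuk}{\mathfrak{Fuk}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\Aut}{\mathit{Aut}}

\begin{document}
\title[The Fukaya category of a local mirror]{The compact Fukaya category \\ of the mirror to a local del Pezzo surface}
\author{Claude}
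\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a smooth toric del Pezzo surface $Y$, with primitive ray generators $a_1,\dots,a_r$, and regard its canonical bundle $K_Y$ as a toric threefold containing $Y$ as the zero-section. On the other side of mirror symmetry, one has
\begin{equation}
H = \{(x,y) \in (\C^*)^2 \times \C^2 \;:\; y_1y_2 + p(x) = z\},
\end{equation}
where $p$ is a linear combination of the $x^{a_i}$ with nonzero coefficients, and $z$ a regular value. By a brane we mean a closed exact Lagrangian submanifold with a grading and a {\it Spin} structure. Let $\Fuk(H)$ be the Fukaya category of branes over $\C$, and $\Fuk^\loc(H)$ the larger category in which branes carry complex local systems of finite rank. Their derived categories are formed using twisted complexes. For any subset $\Sigma \subset K_Y$, write $D^b_\Sigma(\Coh(K_Y))$ for the category of complexes whose cohomology has compact support contained in $\Sigma$. Seidel \cite[Theorem 1.1]{seidel10} constructed a full embedding
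\begin{equation} \label{eq:seidel}
D^b_Y(\Coh(K_Y)) \hookrightarrow D(\Fuk(H)),
\end{equation}
and left open whether it is an equivalence. We show that it is not, and compute the right hand side.

Put $P = \{0,a_1,\dots,a_r\}$. The rays of the fan of $K_Y$ are spanned by the $(b,1)$ for $b \in P$. Let $(\xi,w) \in (\C^*)^2 \times \C^*$ be the corresponding coordinates on its dense torus. For each $b \in P$ there is an open embedding
\begin{equation} \label{eq:chart}
j_b: (\C^*)^2 \times \C^* \longrightarrow K_Y, \qquad j_b(\xi,t) = \big((t-1)^b \xi,\; t-1\big).
\end{equation}
Here $(t-1)^b$ is the value of the cocharacter $b$, and the formula extends across $\{t = 1\}$ by mapping that onto the open orbit in the $b$-th toric divisor. Define
\begin{equation}
S = Y \cup \bigcup_{b \in P} j_b\big((\C^*)^3\big), \qquad
S_\pm = Y \cup \bigcup_{b \in P} j_b\big(\{\pm 1\}^3\big).
\end{equation}
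Thus, $S$ is obtained from $K_Y \setminus \{w = -1\}$ by deleting the punctured fibres over the toric fixed points of $Y$, while $S_\pm$ consists of $Y$ and $4(2r+1)$ further points.

\begin{theorem} \label{th:main}
There are equivalences of triangulated categories
\begin{equation} \label{eq:main}
D(\Fuk(H)) \iso D^b_{S_\pm}(\Coh(K_Y)), \qquad
D(\Fuk^\loc(H)) \iso D^b_S(\Coh(K_Y)).
\end{equation}
Both take the image of \eqref{eq:seidel} to $D^b_Y(\Coh(K_Y))$.
\end{theorem}

In particular, the image of \eqref{eq:seidel} is a proper orthogonal direct summand. For $Y = \C P^2$, its complement is generated by $28$ mutually orthogonal objects, each of which is a Lagrangian torus. The failure of \eqref{eq:seidel} to be an equivalence is due entirely to cohomology tori:

\begin{corollary} \label{th:tori-only}
Let $L \subset H$ be a connected brane. Unless $H^*(L;\C)$ is isomorphic as a ring to $H^*(T^3;\C)$ and $H_1(L) \rightarrow H_1((\C^*)^2)$ is onto, $L$ with any local system lies in the image of \eqref{eq:seidel}. Hence, \eqref{eq:seidel} becomes an equivalence once such cohomology tori are omitted from $\Fuk(H)$.
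\end{corollary}

The proof starts from Seidel's suspension theorem, which we use to embed all of $\Fuk^\loc(H)$ into the derived category of the projective completion of $K_Y$. Poincar\'e duality then forces an irreducible object either to be supported on $Y$, or to be a point. To decide which points occur, we use the circle action on $H$, the action of rank one local systems, a supply of $r+1$ exact tori, and disc counts in partial compactifications. The argument works for any smooth toric Fano variety of dimension $\geq 2$ for which homological mirror symmetry is known in terms of vanishing cycles (Theorem \ref{th:general}).

Abouzaid, Auroux and Katzarkov \cite{aak} identified $K_Y \setminus \{w = -1\}$ as the SYZ mirror of $H$, which already suggests that there should be objects outside the image of \eqref{eq:seidel}. Lagrangian sections and spheres in $H$ were studied in \cite{cpu,gross-matessi}, and wrapped Fukaya categories of local models in \cite{cpu,gammage}. Recently, Fang, Sun and Zhou \cite{fsz} identified coherent sheaves on $K_Y \setminus \{w = -1\}$ with microlocal sheaves on a skeleton of $H$, without claiming a comparison with the Fukaya category. Results of that kind, which we do not use, leave open which objects come from closed Lagrangian submanifolds. Theorem \ref{th:main} shows that a locus of codimension two is missed.

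Several of our ingredients have precedents. Keating \cite{keating} found exact tori in Milnor fibres which are not split-generated by vanishing cycles; see also \cite{tonkonog}. Local systems and degree bounds were used to classify Lagrangian submanifolds in \cite{abouzaid-smith}, and local systems on tori to produce charts on the mirror in \cite{kartal,ksw}. The observation that points with nontrivial stabilizer lie outside all torus charts appears, for cluster varieties, in \cite{cgss}. Our use of the circle action is in the spirit of \cite{seidel97,lekili-segal}, and the wall-crossing arguments are taken from \cite{seidel13,pt}.

\section{The hypersurface\label{sec:hyper}}

From now on, $Y$ is a smooth toric Fano variety of dimension $n \geq 2$, and the notation of the Introduction is extended accordingly. The vertices of any proper face of the convex hull of $P$ are linearly independent. Write $X = (\C^*)^n$. Given a Laurent polynomial $f = \sum_{b \in P} f_b x^b$ and a positive definite quadratic form $B$, set
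\begin{equation}
H_f = \{y_1y_2 = f(x)\} \subset X \times \C^2, \qquad \phi = B(\log|x|) + |y_1|^2 + |y_2|^2.
\end{equation}
If $H_f$ is smooth, it carries the Liouville form $d^c\phi$, and the nowhere vanishing holomorphic volume form $\eta = d\log x_1 \wedge \cdots \wedge d\log x_n \wedge d\log y_1$. The manifold $H$ of \cite{seidel10} is the case where $f = z-p$ and $B$ is a multiple of the standard form.

\begin{lemma} \label{th:finite-type}
Let $(f,B)$ vary in a compact set on which all $f_{a_i}$ are nonzero. Then the singular points of $H_f$, and the critical points of $\phi$ on its smooth part, stay in a compact subset of $X \times \C^2$.
\end{lemma}

\begin{proof}
Write $\ell = \log|x|$ and $\nabla f = (x_k\partial_k f)_k = \sum_i f_{a_i}x^{a_i} a_i$. A singular point has $y = 0$ and $\nabla f = 0$. A critical point satisfies, for some $\lambda \in \C$,
\begin{equation} \label{eq:lagrange}
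\bar{y}_1 = \lambda y_2, \quad \bar{y}_2 = \lambda y_1, \quad B\ell = -\lambda \nabla f.
\end{equation}
In both cases $|y_1| = |y_2|$, so it suffices to bound $\ell$. Take a sequence of such points with $|\ell| \rightarrow \infty$ and $\ell/|\ell| \rightarrow \ell_\infty$. The quantity $M = \max_i |x^{a_i}|$ grows exponentially in $|\ell|$. Passing to a subsequence, $f_{a_i}x^{a_i}/M \rightarrow \zeta_i$. The $\zeta_i$ are not all zero, and are nonzero only on the face where $\langle \ell_\infty, \cdot \rangle$ attains its maximum $h$. Hence
\begin{equation}
\textstyle \nabla f/M \rightarrow \sum_i \zeta_i a_i \neq 0, \qquad \langle \ell_\infty, \nabla f \rangle/M \rightarrow h \sum_i \zeta_i = h \lim f/M.
\end{equation}
The first property rules out singular points. It also rules out critical points with $y \neq 0$, since those have $|\lambda| = 1$. If $y = 0$, then $f = 0$, so $\langle \ell_\infty, \nabla f \rangle = o(|\nabla f|)$. This contradicts the last equation in \eqref{eq:lagrange}, because $B$ is positive definite.
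\end{proof}

Let $\U$ be the set of $f$ such that all $f_{a_i} \neq 0$ and $H_f$ is smooth. By the Lemma it is open. Its complement lies in a complex hypersurface, so its intersection with any ball is connected. For $f \in \U$, $H_f$ is a complete Liouville manifold of finite type. A path of parameters $(f,B)$ with $f \in \U$ yields a Liouville homotopy, hence a family of exact symplectomorphisms \cite[Proposition 11.8]{ce}. These are compatible with gradings and, up to homotopy, with the projection to $X$. Since all the data are invariant, they are also equivariant for the Hamiltonian circle action
\begin{equation}
(x,y_1,y_2) \longmapsto (x,e^{i\vartheta}y_1,e^{-i\vartheta}y_2).
\end{equation}

\begin{lemma} \label{th:circle}
To each connected brane $L$ one can associate a unit $t_L \in \Z[H_1(L)]$, viewed as a function on the set of rank one local systems, such that:
\begin{enumerate}
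\item if $\HF^*((L,\rho),(L',\rho')) \neq 0$, then $t_L(\rho) = t_{L'}(\rho')$;
\item if $L$ is invariant under the circle action, $t_L$ is the holonomy along an orbit, up to sign and inversion.
\end{enumerate}
\end{lemma}

\begin{proof}
A Hamiltonian isotopy induces a natural isomorphism from the identity functor to the action of its endpoint \cite[Section 10]{seidel08}. Apply this to the circle action, cut off by a function of $\phi$ far away from the branes under consideration. The outcome is a natural automorphism of the identity functor. If we equip $L$ with its tautological local system of $\Z[H_1(L)]$-modules, and work linearly over that ring, this automorphism is a unit in $\HF^0(L,L) = \Z[H_1(L)]$. Naturality gives (1). In case (2), the Hamiltonian is constant on $L$. The solutions of the continuation equation with moving boundary condition then have zero energy, so they are constant, and contribute parallel transport along the orbits.
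\end{proof}

The torus $T = \Hom(H_1(X),\C^*)$ acts on $\Fuk^\loc(H)$ by tensoring with local systems pulled back from $X$. Its cocharacter lattice is the lattice of exponents of Laurent polynomials. Let $\TT_L$ be the identity component of $\Hom(H_1(L),\C^*)$. On it, $t_L$ is a character up to sign. Suppose that $T$ maps isomorphically to the kernel of that character. A choice of splitting then yields coordinates
\begin{equation}
(\chi,t) \in T \times \C^* \iso \TT_L, \qquad t = t_L,
\end{equation}
which we call adapted. Two adapted systems differ by $\chi \mapsto \epsilon t^k \chi$, with $\epsilon \in T$, $\epsilon^2 = 1$ and $k \in \Z^n$. The local systems with holonomies $\pm 1$ are those with $\chi^2 = 1$ and $t = \pm 1$. Recall that tensoring with such a local system has the same effect as a change of {\it Spin} structure.

\section{Exact tori\label{sec:tori}}

We first recall a two-dimensional computation. For small $\delta > 0$, consider
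\begin{equation}
Q = \{y_1y_2 = 1 + \delta x\} \subset \C^* \times \C^2,
\end{equation}
with the potential $(\log|x|)^2 + |y_1|^2 + |y_2|^2$. Each simple closed curve $\gamma \subset \C^* \setminus \{-1/\delta\}$ encircling the origin gives an invariant Lagrangian torus $N_\gamma = \{x \in \gamma, \, |y_1| = |y_2|\}$ of Maslov class zero. Its exactness is a single area condition on $\gamma$. Choose an exact $\gamma$ close to the unit circle. Choose a second exact curve $\gamma'$, which also encloses $-1/\delta$ and meets $\gamma$ transversally in two points; this is possible since the end $x \rightarrow 0$ has infinite area. Describe local systems by their holonomies $\sigma$ along a lift of the curve, and $\tau$ along an orbit. Then, for suitable fixed signs, $k \in \Z$ and $e \in \{\pm 1\}$,
\begin{equation} \label{eq:local-wall}
\HF^*\big((N_\gamma,\sigma,\tau),(N_{\gamma'},\pm \tau^k (1 \pm \tau)^e \sigma,\tau)\big) \neq 0 \quad \text{whenever } 1 \pm \tau \neq 0.
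\end{equation}
This is the wall-crossing formula for the Chekanov and Clifford tori \cite[Lecture 11]{seidel13}, \cite[Section 4]{pt}. Its proof involves only the complex structure, so it applies to our K\"ahler form. Namely, the tori meet cleanly in two orbits, and the relevant strips project to the two bigons between $\gamma$ and $\gamma'$. Up to the circle action, the bigon containing $-1/\delta$ has two lifts, whose boundaries differ by an orbit, and the other bigon has one. The relation between the holonomies in \eqref{eq:local-wall} says that the three contributions cancel.

\begin{proposition} \label{th:tori}
There are invariant branes $N_b \subset H$, $b \in P$, which are tori and admit adapted coordinates, with the following property. For each $b \neq 0$ there are $t_b \in \{\pm 1\}$, $k_b \in \Z^n$, and $\epsilon_b \in T$ with $\epsilon_b^2 = 1$, such that
\begin{equation} \label{eq:wall}
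\HF^*\big((N_0,\chi,t),\,(N_b,\; \epsilon_b t^{k_b} (t-t_b)^{eb} \chi,\; t)\big) \neq 0 \quad \text{for all $\chi$ and all $t \neq t_b$.}
\end{equation}
The sign $e$ does not depend on $b$.
\end{proposition}

\begin{proof}
We use the following consequence of Moser's argument. If $H_g$ is smooth (we do not require $g \in \U$), any compact subset of it has an equivariant exact symplectic embedding into $H_f$ for $f$ close to $g$. The embedding depends smoothly on $(f,B)$, and is the inclusion for $f = g$. If the subset is a Liouville subdomain, the embedding preserves the Floer cohomology of branes in it \cite[Section 3]{pt}.

For each $b \neq 0$, choose coordinates on $X$ of which $x^b$ is the first, and let $B_b$ be the standard form in those coordinates. Let $\mathbf{B}$ be the convex hull of the $B_b$ and the form used to define $H$. For $g = 1$ and any $B$, the minimum locus $\{|x_k| = |y_1| = |y_2| = 1\}$ of $\phi$ is an invariant exact torus of Maslov class zero. Deforming it gives a smooth family of such tori $N_{f,B} \subset H_f$, for $f$ in a ball $\mathbf{V}$ around $1$ and $B \in \mathbf{B}$. Fix a path from the parameters of $H$ to the connected set $(\mathbf{V} \cap \U) \times \mathbf{B}$, and use only continuations of that path inside this set to identify $H$ with other $H_f$. Under these identifications, all $N_{f,B}$ are exact isotopic to a single invariant torus $N_0 \subset H$.

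Next take $g = 1 + \delta x^b \in \mathbf{V}$ and $B = B_b$, so that $H_g = Q \times (\C^*)^{n-1}$. This contains the exact tori $N_\gamma \times (S^1)^{n-1}$ and $N_{\gamma'} \times (S^1)^{n-1}$. For small $\delta$, the first one is $C^1$-close to $N_{g,B}$, hence exact isotopic to it. Embed a Liouville subdomain containing both tori and this isotopy into $H_f$, for some $f \in \mathbf{V} \cap \U$ close to $g$. The first torus becomes exact isotopic to $N_{f,B}$, hence to $N_0$. Define $N_b$ to be the image of the second one. For all these tori, the map on $H_1$ induced by projection to $X$ is onto, with kernel generated by an orbit. Adapted coordinates therefore exist by Lemma \ref{th:circle}(2), and \eqref{eq:wall} follows from \eqref{eq:local-wall} and the K\"unneth formula. We use the same $Q$, $\gamma$ and $\gamma'$ for all $b$, hence get the same $e$.
\end{proof}

\section{A projective bundle\label{sec:bundle}}

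By Section \ref{sec:hyper} we may take $p$ to be generic. Let $\A$ be the directed $A_\infty$-algebra associated to a basis of $m$ vanishing cycles for $p$. For the rest of the paper, we assume that for some such basis:
\begin{equation} \label{eq:hms}
\parbox{27em}{$\A$ is quasi-isomorphic to the derived endomorphism algebra $\CC$ of a full exceptional collection $(E_1,\dots,E_m)$ in $D^b(\Coh(Y))$.}
\end{equation}
This holds for toric del Pezzo surfaces \cite{ako1,ako2,ueda}, where it is also the input to \eqref{eq:seidel}, and for projective spaces \cite{futaki-ueda}.

After a linear change of coordinates, $H = \{p(x) - u^2 - v^2 = z\}$. The map $q = v: H \rightarrow \C$ is a Lefschetz fibration, whose fibre over $0$ is a fibre of the suspension $p^\sigma = p - u^2$. It is the fibration $\tilde{p}$ of \cite[Section 6]{seidel10}, formed from $p^\sigma$ instead of $p$. As explained there, the theory of \cite[Chapter 3]{seidel08} applies to it. Since $H$ is of finite type, all branes can be moved into one compact subset, so a single truncation of $q$ serves for all of them. We need the following facts.

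\begin{itemize} \itemsep.5em
\item There is an $A_\infty$-category $\F(q)$ which contains $\Fuk^\loc(H)$ as a full subcategory, and is generated by a basis of Lefschetz thimbles $\Delta_1,\dots,\Delta_{2m}$. Their endomorphism algebra is the directed algebra $\tilde\A$ of the vanishing cycles of $q$ \cite[Theorem 18.24 and Corollary 18.25]{seidel08}. The book uses trivial local systems. Its proofs apply unchanged to ours, which only alter the weights of holomorphic polygons, and are trivial on the spheres along which one twists.

\item The spheres $L_1,\dots,L_m \subset H$ which generate the image of \eqref{eq:seidel} are matching cycles for $q$, and $L_i$ is the cone of a nonzero degree zero morphism $\Delta_i \rightarrow \Delta_{i+m}$ \cite[Lemma 6.3 and its proof]{seidel10}.

\item For a closed object $L$, composition followed by the trace is a perfect pairing
\begin{equation} \label{eq:duality}
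\HF^{*}(\Delta_i,L) \otimes \HF^{n+1-*}(L,\Delta_i) \longrightarrow \HF^{n+1}(L,L) \longrightarrow \C.
\end{equation}
Indeed, morphisms in $\F(q)$ are invariant parts of Floer complexes in a branched double cover, where $L$ lifts to two disjoint copies and $\Delta_i$ to a sphere. So \eqref{eq:duality} is ordinary Poincar\'e duality between one copy and that sphere.
\end{itemize}

Let $\pi: Z \rightarrow Y$ be the $\C P^1$-bundle obtained by adding a section at infinity $Y_\infty$ to $K_Y$, and $\iota: Y \rightarrow Z$ the zero-section. The fan of $Z$ has one additional ray $(0,-1)$, and $K_Z = \OO(-2Y_\infty)$.

\begin{proposition} \label{th:bundle}
There is an equivalence $\Phi: D(\F(q)) \rightarrow D^b(\Coh(Z))$ which takes $L_i$ to $\iota_*E_i$, and the thimbles to $\pi^*E_i(-Y)$ and $\pi^*E_i$.
\end{proposition}

\begin{proof}
Let $\B^\sigma$ be the full Floer algebra of the vanishing cycles of $p^\sigma$, and $\A^\sigma$ its directed subalgebra. By \cite[Theorem 6.4 and Lemma 4.3]{seidel10}, $\A^\sigma \simeq \A$, and the bimodule $\B^\sigma$ splits as $\A^\sigma \oplus \B^\sigma/\A^\sigma$. By \cite[Proposition 5.1]{seidel10}, the second summand is quasi-isomorphic to $\A^\vee[-n]$. The vanishing cycles of $q$ are two copies of those of $p^\sigma$, so
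\begin{equation} \label{eq:triangular}
\tilde\A \simeq \begin{pmatrix} \A^\sigma & 0 \\ \B^\sigma & \A^\sigma \end{pmatrix} \simeq \begin{pmatrix} \CC & 0 \\ \CC \oplus \CC^\vee[-n] & \CC \end{pmatrix}.
\end{equation}
Here we have used that such a triangular algebra depends only on its diagonal entries and the off-diagonal bimodule.

On the other hand, the $\pi^*E_i(-Y)$ and $\pi^*E_i$ form a full exceptional collection on $Z$ \cite{orlov}. Since $R\pi_*\OO(Y) = \OO \oplus K_Y$, its endomorphism algebra is triangular, with diagonal entries $\CC$ and off-diagonal entry $\CC \oplus \bigoplus_{i,j} R\Hom(E_i,E_j \otimes K_Y)$. In Dolbeault models, integration over $Y$ defines a map of dg bimodules from the last summand to $\CC^\vee[-n]$, which is a quasi-isomorphism by Serre duality. We therefore recover \eqref{eq:triangular}. Finally, $\Hom^0(\pi^*E_i(-Y),\pi^*E_i)$ is one-dimensional, and the cone of a generator is $\iota_*E_i$.
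\end{proof}

A coherent sheaf supported on $Y$ has a finite filtration by sheaves pushed forward from $Y$. Hence, the $\Phi(L_i)$ generate precisely the subcategory of complexes supported on $Y$.

\section{Supports\label{sec:supports}}

\begin{lemma} \label{th:dichotomy}
Let $L$ be a connected brane with an irreducible local system $\rho$. Then either $\Phi(L,\rho)$ is supported on $Y$, or it is a shift of a skyscraper sheaf $\OO_s$, $s \in Z \setminus Y$. In the second case, $\rho$ has rank one and $H^*(L;\C) \iso \Lambda^*(\C^{n+1})$.
\end{lemma}

\begin{proof}
Put $F = \Phi(L,\rho)$. Then $\Hom^*(F,F) = H^*(L;\mathit{End}(\rho))$ vanishes in negative degrees, and is $\C$ in degree zero. By Serre duality, the trace on $\Hom^{n+1}(F,F)$ corresponds to a morphism $F \rightarrow F \otimes K_Z$. By \eqref{eq:duality}, that morphism induces isomorphisms on $\Hom^*(\Phi(\Delta_i),-)$ for all $i$, so it is an isomorphism. Each cohomology sheaf $G$ of $F$ therefore satisfies $G \iso G \otimes K_Z$.

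Since $Y$ is toric Fano, the anticanonical system of $Z$ is base point free. The resulting map $\kappa$ to projective space contracts $Y$, and has finite fibres elsewhere. For any line bundle $\mathcal{L}$, the sheaf $\kappa_*(G \otimes \mathcal{L})$ is unchanged by tensoring with $\OO(1)$. It thus has constant Hilbert polynomial, hence finite support. For sufficiently ample $\mathcal{L}$, that support is $\kappa(\mathrm{supp}\,G)$. So $F$ is supported on the union of $Y$ and a finite set. Being indecomposable, it is supported either on $Y$ or at a single point. In the latter case it is a shifted skyscraper sheaf by \cite[Lemma 4.5]{huybrechts}.

The Euler characteristic of each $\HF^*(\Delta_i,(L,\rho))$ is divisible by the rank of $\rho$. The same must then hold for $\Hom^*(\OO_Z,F)$, whose Euler characteristic in the second case is $\pm 1$. So the rank is one, and $H^*(L;\C) \iso \Hom^*(\OO_s,\OO_s)$.
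\end{proof}

In the second case we call $(L,\rho)$ pointlike, and write $s = J_L(\rho)$.

\begin{lemma} \label{th:family}
Let $\TT$ be a component of $\Hom(H_1(L),\C^*)$ which contains a pointlike local system. Then the pointlike ones form a Zariski open subset $\TT^\circ$, and $J_L: \TT^\circ \rightarrow Z$ is an open embedding. If $(\rho,s) \in \TT \times Z$ lies in the closure of the graph of $J_L$ and $s \notin Y$, then $\rho \in \TT^\circ$ and $J_L(\rho) = s$.
\end{lemma}

\begin{proof}
With coefficients in the tautological local system, $\bigoplus_i \mathit{CF}^*(\Delta_i,L)$ is a module over $\tilde\A \otimes \C[\TT]$ which is finite and free over $\C[\TT]$. As $\tilde\A$ is directed, this module is perfect. It corresponds to a perfect complex on $\TT \times Z$ whose derived fibres are the $\Phi(L,\rho)$. The support of that complex is closed, and its fibres are the supports of the $\Phi(L,\rho)$ \cite[Lemma 3.29]{huybrechts}. Together with Lemma \ref{th:dichotomy}, this gives the openness of $\TT^\circ$ and the last assertion.

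Over $\TT^\circ$, the complex is a shift of a flat family of sheaves of length one \cite[Lemma 3.31]{huybrechts}, so $J_L$ is a morphism. It is injective, because $\HF^0((L,\rho),(L,\rho')) = 0$ for $\rho \neq \rho'$. Since $\dim \TT = b_1(L) = n+1$, Zariski's Main Theorem shows that it is an open embedding.
\end{proof}

This applies to the tori $N_b$. Indeed, if $\Phi(N_b,\chi,t)$ is supported on $Y$, it has nonzero morphisms from some $\Phi(L_i)$, and then $t = t_{L_i} = \pm 1$ by Lemma \ref{th:circle}. So $(N_b,\chi,t)$ is pointlike whenever $t \neq \pm 1$.

\section{The torus action\label{sec:action}}

Tensoring with $\chi \in T$ is an autoequivalence of $\F(q)$ which fixes each thimble up to isomorphism. Let $\Theta_\chi$ be the corresponding autoequivalence of $D^b(\Coh(Z))$.

\begin{lemma} \label{th:action}
$\Theta_\chi$ is pushforward by an automorphism $g_\chi$ of $Z$ preserving $Y$. After composing $\Phi$ with an automorphism of $Z$, the map $\chi \mapsto g_\chi$ is an isomorphism of algebraic groups from $T$ to the subtorus $\{w = 1\}$ of the dense torus.
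\end{lemma}

\begin{proof}
$\Theta_\chi$ preserves the two copies of $D^b(\Coh(Y))$ generated by the two halves of our exceptional collection. On each, it is the composition of an automorphism of $Y$, a line bundle twist, and a shift \cite{bondal-orlov}. Since it fixes all $E_i$, the shift is trivial, and so is the action on $K_0(Y)$. Hence it fixes every line bundle on $Y$. This means that $\Theta_\chi$ fixes all line bundles on $Z$ of degree $0$ or $-1$ on the fibres of $\pi$. It also commutes with the Serre functor, and $K_Z$ has fibre degree $-2$, so it fixes all line bundles on $Z$.

It follows that $\Hom^*(\mathcal{L},\Theta_\chi\OO_s) = \C$ for every line bundle $\mathcal{L}$. By Serre vanishing, $\Theta_\chi\OO_s$ is a sheaf of length one. By \cite[Theorem 5.14 and Corollary 5.23]{huybrechts}, and since $\OO_Z$ is fixed, $\Theta_\chi = (g_\chi)_*$ for a unique automorphism $g_\chi$. An automorphism acting trivially on the Picard group descends along $\pi$. It also preserves $Y$, which is the only effective divisor in its class.

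By construction, $g_\chi \circ J_L(\rho) = J_L(\chi\rho)$. Taking $L = N_0$, we see that the homomorphism $\chi \mapsto g_\chi$ is injective, and that $\chi \mapsto g_\chi(s)$ is a morphism for all $s$ in a dense open subset. Now $\Aut(Z)$ is a linear algebraic group, having the dense torus of $Z$ as a maximal torus \cite{cox}. Choose a finite tuple of points in that open subset with trivial common stabilizer. Its orbit is isomorphic to $\Aut(Z)$, which shows that our homomorphism is algebraic. After conjugating by an element of the identity component of $\Aut(Z)$, its image lies in the dense torus. This only replaces the $E_i$ by their images under an automorphism of $Y$.

Finally, take $F = \Phi(L_1)$. Since $\chi$ is trivial on the sphere $L_1$, it acts trivially on $\Hom^{n+1}(F,F)$. That space is Serre dual to $\Hom^0(F,F \otimes K_Z)$, which is spanned by multiplication with the volume form $dw \wedge \bigwedge_k d\log \xi_k$ of $K_Y$. The dense torus acts on this form through $w$. Hence the image of $T$ lies in $\{w = 1\}$, and equals it for dimension reasons.
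\end{proof}

From now on we identify $T$ with $\{w = 1\}$, acting on the coordinates $\xi$. This may change the cocharacters in \eqref{eq:wall} by a lattice automorphism. That will be harmless, since all we use is that they are nonzero and pairwise distinct.

Define a rational function on $Z$ by $t = t_{N_0} \circ J_{N_0}^{-1}$. Because $J_{N_0}$ is birational and equivariant, $t$ generates the field of $T$-invariant rational functions. So does $w$, hence $t$ is a fractional linear function of $w$.

\begin{lemma} \label{th:obstruction}
If $(L,\rho)$ is pointlike, then $s = J_L(\rho)$ has trivial stabilizer in $T$, and $t$ is regular at $s$, with $t(s) = t_L(\rho) \neq 0$. Moreover, $H_1(L) \rightarrow H_1(X)$ is onto.
\end{lemma}

\begin{proof}
If $\chi$ fixes $s$, then $\chi\rho = \rho$, so $\chi$ is trivial on $L$. It then fixes the whole image of $J_L$, which is open in $Z$. Hence $\chi = 1$. This proves the first and last statements. By Lemma \ref{th:circle}(1), $t_L \circ J_L^{-1}$ agrees with $t$ on the intersection of the images of $J_L$ and $J_{N_0}$, which is dense. The first of these functions is regular and nonzero near $s$.
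\end{proof}

\begin{proposition} \label{th:charts}
After composing $\Phi$ with an automorphism of $Z$ which commutes with $T$, and replacing all $t_L$ by $\pm t_L^{\pm 1}$ with the same choice of signs, we have $t = 1+w$, and the following holds. Suppose that $\TT_L$ contains a pointlike local system. Then it has adapted coordinates, and there are $b(L) \in P$, $k_L \in \Z^n$ and $c_L \in T$ such that
\begin{equation} \label{eq:normal-form}
J_L(\chi,t) = j_{b(L)}(c_L t^{k_L} \chi,t).
\end{equation}
The local system $(\chi,t)$ is pointlike whenever the right hand side lies outside $Y$. Moreover, $b \mapsto b(N_b)$ is a permutation of $P$, $c_{N_0} = 1$, and $c_{N_b}^2 = 1$ for all $b$.
\end{proposition}

\begin{proof}
$Z \setminus Y$ is the total space of $K_Y^{-1}$. Rescaling its fibres, and translating by multiples of the $T$-invariant anticanonical section, gives automorphisms of $Z$ which commute with $T$ and $\pi$, and act on $1/w$ by arbitrary affine transformations. At least one of the values $t = 0,\infty$ corresponds to $w \neq 0$, and we move it to $w = \infty$. Then $w = w(t)$ is finite for all $t \in \C^*$.

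By Lemma \ref{th:obstruction}, $T$ embeds into $\TT_L$, and $t_L$ generates the field of invariant functions. So adapted coordinates exist, and
\begin{equation}
J_L(\chi,t) = (h_L(t)\chi,\, w(t))
\end{equation}
for some rational map $h_L$ from $\C^*$ to $T$. Fix $t_0 \in \C^*$, and let $(\beta,d) \in \Z^n \times \{0,1\}$ be the order of vanishing of $(h_L,w)$ at $t_0$. The limit $s$ of $J_L(1,t)$ as $t \rightarrow t_0$ lies in the toric orbit whose cone contains $(\beta,d)$ in its relative interior. There are two cases.

If $s \in Y$, the cone is spanned by $(0,1)$ and some of the $(a_i,1)$. Since it is unimodular, $(\beta,d)$ is a combination of all its generators with positive integer coefficients. This forces $(\beta,d) = (0,1)$.

If $s \notin Y$, then $s$ is the image of a pointlike local system by Lemma \ref{th:family}, so it has trivial stabilizer in $T$. Its toric orbit then has dimension at least $n$, and the cone has dimension at most one. So $(\beta,d)$ is either zero or one of the $(a_i,1)$.

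To summarize, $h_L$ is a regular map to $T$ near $t_0$ if $w(t_0) \neq 0$, and its order lies in $P$ if $w(t_0) = 0$. Next, two skyscraper sheaves with nonzero morphisms between them sit at the same point. Hence \eqref{eq:wall} implies that
\begin{equation} \label{eq:ratio}
h_{N_0}(t)/h_{N_b}(t) = \epsilon_b t^{k_b}(t-t_b)^{eb}.
\end{equation}
This is singular at $t_b$, so $w(t_b) = 0$. In particular, all $t_b$ are equal to the same $t_* \in \{\pm 1\}$. Rescale $w$ so that $\{w(0),w(\infty)\} = \{-1,\infty\}$. Then $1+w = (t/t_*)^{\pm 1}$, and we take this as our new $t$. Lemma \ref{th:circle} remains true, and \eqref{eq:ratio} keeps its shape, now with $t_b = 1$.

We have shown that $h_L$ is regular on $\C^* \setminus \{1\}$, and has order $b(L) \in P$ at $1$. Hence $h_L = c_L t^{k_L}(t-1)^{b(L)}$, which is \eqref{eq:normal-form}. The claim about pointlike local systems follows from Lemma \ref{th:family}. A translation by $T$ makes $c_{N_0} = 1$. Finally, \eqref{eq:ratio} shows that $c_{N_b}^2 = 1$, and that the $b(N_b)$ are pairwise distinct. They therefore exhaust the finite set $P$.
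\end{proof}

\section{Integrality\label{sec:integral}}

To deal with branes without local systems, we need to control $c_L$ for arbitrary $L$. For that, we count discs in partial compactifications of $H$.

\begin{lemma} \label{th:potential}
Let $L$ be a connected brane, and $\nu \in H_1(X)$ a primitive class. There are $W_L \in \Z[H_1(L)]$ and $W_{N_0} \in \Z[H_1(N_0)]$ such that:
\begin{enumerate}
\item all their monomials project to $\nu$;
\item if $\HF^*((L,\rho),(N_0,\rho')) \neq 0$ for rank one $\rho,\rho'$, then $W_L(\rho) = W_{N_0}(\rho')$;
\item one of the coefficients of $W_{N_0}$ is $\pm 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates on $X$ in which $\nu$ is the class of the $x_1$-circle. As in Section \ref{sec:tori}, identify $H$ with $H_f$ for some $f \in \U$ very close to $1$, and take $N_0 = N_{f,B}$. Let $d$ be the smallest integer such that $x_1^d f$ is regular along $x_1 = 0$. Set
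\begin{equation}
\bar{H} = \{y_1y_3 = x_1^d f(x)\} \subset \C \times (\C^*)^{n-1} \times \C^2, \qquad D = \{x_1 = 0\} \subset \bar{H}.
\end{equation}
The restriction of $x_1^df$ to $x_1 = 0$ is a sum of monomials with affinely independent exponents, so $\bar{H}$ and $D$ are smooth. We have $\bar{H} \setminus D = H_f$ by setting $y_3 = x_1^dy_2$, and $\eta$ has a simple pole along $D$.

Let $\psi$ be an exhausting strictly plurisubharmonic function on $\bar{H}$ which is bounded below and at least $|x_1|^2$. Then $\Psi = \psi - \log|x_1|$ is exhausting and strictly plurisubharmonic on $H_f$. Take a Liouville subdomain $\{\phi \leq C\}$ containing $L$ and $N_0$, and $C'$ such that $\Psi < C'$ on it. Consider
\begin{equation}
\phi' = \alpha_1(\Psi)\,\phi + A\,\alpha_2(\Psi).
\end{equation}
Here, $\alpha_1$ equals $1$ on $(-\infty,C'+1]$ and $0$ on $[C'+2,\infty)$, while $\alpha_2$ is convex, vanishes on $(-\infty,C']$, and has slope $1$ on $[C'+1,\infty)$. For large $A$, $\phi'$ is strictly plurisubharmonic. It equals $\phi$ on our subdomain, and $\phi' + A\log|x_1|$ is smooth on $\bar{H}$. Hence $dd^c\phi'$ extends to an exact K\"ahler form on $\bar{H}$. A disc $u$ with boundary on $L$ or $N_0$ has Maslov index $2(u \cdot D)$, since these are graded. Its area is a fixed positive multiple of $u \cdot D$, since they are exact. So both are monotone in $\bar{H}$.

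Use almost complex structures which are standard near $D$ and at infinity, so that the maximum principle applies. Let $W_L$ and $W_{N_0}$ count discs of Maslov index $2$ through a generic boundary point, weighted by their boundary classes. Along the boundary of such a disc, $x_1$ has winding number one, and the other $x_k$ have winding number zero. This proves (1).

Property (2) is proved as in \cite[Section 2]{pt}. Write the Floer operator in $\bar{H}$ as $\partial = \partial_0 + \partial_1 + \cdots$, according to intersection numbers with $D$. Then $\partial_0$ is the Floer differential in $H_f$. The part of the usual formula for $\partial^2$ with intersection number one reads
\begin{equation}
\partial_0\partial_1 + \partial_1\partial_0 = \pm\big(W_L(\rho) - W_{N_0}(\rho')\big)\,\mathrm{id}.
\end{equation}
Hence that scalar annihilates the cohomology of $\partial_0$.

For (3), use the standard complex structure, and consider the discs along whose boundary $y_1$ has winding number zero. They avoid $\{y_1 = 0\}$, hence lie in its complement, which is $\C \times (\C^*)^n$ with coordinates $(x,y_1)$. As $f \rightarrow 1$, $N_0$ converges smoothly to the standard product torus in that fixed manifold. The product torus bounds exactly one disc in this class through each point. That disc is regular, and its class admits no bubbling. By Gromov compactness and the implicit function theorem, the same holds for $N_0$ when $f$ is sufficiently close to $1$.
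\end{proof}

\begin{proposition} \label{th:integral}
In \eqref{eq:normal-form}, we always have $c_L^2 = 1$.
\end{proposition}

\begin{proof}
Think of a primitive $\nu \in H_1(X)$ as a character $\chi \mapsto \chi^\nu$ of $T$. By Lemma \ref{th:potential}, $W_{N_0}(\chi,t) = \chi^\nu G(t)$, where $G \in \Z[t^{\pm 1}]$ has a coefficient $\pm 1$. By \eqref{eq:normal-form}, for generic $(\chi,t)$,
\begin{equation}
J_L(\chi,t) = J_{N_0}\big(c_L t^{k}(t-1)^{\beta}\chi,\,t\big),
\end{equation}
where $k = k_L - k_{N_0}$ and $\beta = b(L) - b(N_0)$. Lemma \ref{th:potential}(2) then yields
\begin{equation}
W_L(\chi,t) = c_L^\nu \, \chi^\nu \, t^{\langle \nu,k \rangle} (t-1)^{\langle \nu,\beta \rangle} G(t).
\end{equation}
The left hand side has integer coefficients, and both $t-1$ and $G$ are primitive. By Gauss' Lemma, $c_L^\nu \in \Z$. The same applies to $-\nu$, so $c_L^\nu = \pm 1$ for every primitive $\nu$.
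\end{proof}

\section{Local mirror symmetry\label{sec:mirror}}

Define $S$ and $S_\pm$ as in the Introduction, using the charts $j_b$ on $(\C^*)^{n+1}$. Then $S \setminus Y$ consists of those points of $K_Y \setminus Y$ which satisfy $w \neq -1$ and lie in a toric orbit of codimension at most one. The set $S_\pm \setminus Y$ has $2^n r$ points with $w = 0$, and $2^n(r+1)$ points with $w = -2$.

\begin{theorem} \label{th:general}
Let $Y$ be a smooth toric Fano variety of dimension $n \geq 2$ which satisfies \eqref{eq:hms}. Then $\Phi$ restricts to equivalences
\begin{equation}
D(\Fuk(H)) \iso D^b_{S_\pm}(\Coh(K_Y)), \qquad
D(\Fuk^\loc(H)) \iso D^b_S(\Coh(K_Y)).
\end{equation}
The spheres $L_i$ generate the subcategory corresponding to $D^b_Y(\Coh(K_Y))$.
\end{theorem}

\begin{proof}
Complexes with compact support in $K_Y$ form the same category whether considered on $K_Y$ or on $Z$. A compact subvariety of $K_Y$ is contained in the union of $Y$ and a finite set. Hence, for $Y \subset \Sigma \subset K_Y$, the triangulated category $D^b_\Sigma(\Coh(K_Y))$ is generated by the $\Phi(L_i)$ together with the $\OO_s$ for $s \in \Sigma \setminus Y$. Since $\Phi$ is full and faithful, it remains to determine which skyscraper sheaves occur.

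A short exact sequence of local systems gives a short exact sequence of modules over the thimbles, hence an exact triangle. So $D(\Fuk^\loc(H))$ is generated by connected branes with irreducible local systems. By Lemma \ref{th:dichotomy}, each of these is supported on $Y$ or is pointlike. In the latter case, Lemma \ref{th:obstruction} says that $1+w$ is regular and nonzero at $s = J_L(\rho)$. This excludes $Y_\infty$, along which $w$ has a pole, and $\{w = -1\}$. The same Lemma excludes toric orbits of dimension less than $n$. Hence $s \in S$. Conversely, Proposition \ref{th:charts} shows that every point of $S \setminus Y$ is represented by one of the tori $N_b$ with a rank one local system. This proves the second equivalence.

Now let $L$ be a connected brane which is pointlike with the trivial local system. That local system lies in $\TT_L$, and has adapted coordinates $(1,\pm 1)$. By \eqref{eq:normal-form} and Proposition \ref{th:integral}, the associated point lies in $S_\pm$. Conversely, by Proposition \ref{th:charts}, each point of $S_\pm \setminus Y$ is represented by some $(N_b,\chi,t)$ with $\chi^2 = 1$ and $t = \pm 1$. This object is isomorphic to $N_b$ with the trivial local system and a suitable {\it Spin} structure. This proves the first equivalence.
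\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{th:tori-only}]
Toric del Pezzo surfaces satisfy \eqref{eq:hms}, and the image of \eqref{eq:seidel} is the triangulated subcategory generated by the $L_i$. So Theorem \ref{th:main} is the case $n = 2$ of Theorem \ref{th:general}. If a connected brane $L$ has a local system for which it lies outside that subcategory, one of the irreducible subquotients is pointlike. Lemmas \ref{th:dichotomy} and \ref{th:obstruction} then give the topological properties stated in the Corollary.
\end{proof}

Theorem \ref{th:general} is also unconditional for $Y = \C P^n$. For other toric Fano varieties of dimension greater than two, we have not proved \eqref{eq:hms}, and it remains a hypothesis.

\begin{thebibliography}{99}

\bibitem{aak} M. Abouzaid, D. Auroux, and L. Katzarkov, Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces, Publ. Math. IH\'ES 123 (2016), 199--282.

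\bibitem{abouzaid-smith} M. Abouzaid and I. Smith, Exact Lagrangians in plumbings, Geom. Funct. Anal. 22 (2012), 785--831.

\bibitem{ako1} D. Auroux, L. Katzarkov, and D. Orlov, Mirror symmetry for weighted projective planes and their noncommutative deformations, Ann. of Math. 167 (2008), 867--943.

\bibitem{ako2} D. Auroux, L. Katzarkov, and D. Orlov, Mirror symmetry for del Pezzo surfaces: vanishing cycles and coherent sheaves, Invent. Math. 166 (2006), 537--582.

\bibitem{bondal-orlov} A. Bondal and D. Orlov, Reconstruction of a variety from the derived category and groups of autoequivalences, Compositio Math. 125 (2001), 327--344.

\bibitem{cgss} M. Castronovo, M. Gorsky, J. Simental, and D. Speyer, Cluster deep loci and mirror symmetry, arXiv:2402.16970.

\bibitem{cpu} K. Chan, D. Pomerleano, and K. Ueda, Lagrangian sections on mirrors of toric Calabi-Yau 3-folds, arXiv:1602.07075.

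\bibitem{ce} K. Cieliebak and Y. Eliashberg, From Stein to Weinstein and back, Amer. Math. Soc., 2012.

\bibitem{cox} D. Cox, The homogeneous coordinate ring of a toric variety, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{fsz} B. Fang, Y. Sun, and P. Zhou, Homological mirror symmetry for conic bundle, arXiv:2605.16040.

\bibitem{futaki-ueda} M. Futaki and K. Ueda, Tropical coamoeba and torus-equivariant homological mirror symmetry for the projective space, Comm. Math. Phys. 332 (2014), 53--87.

\bibitem{gammage} B. Gammage, Local mirror symmetry via SYZ, arXiv:2105.12863.

\bibitem{gross-matessi} M. Gross and D. Matessi, On homological mirror symmetry of toric Calabi-Yau threefolds, arXiv:1503.03816.

\bibitem{huybrechts} D. Huybrechts, Fourier-Mukai transforms in algebraic geometry, Oxford Univ. Press, 2006.

\bibitem{kartal} Y. B. Kartal, Algebraic sheaves of Floer homology groups via algebraic torus actions on the Fukaya category, arXiv:2109.12256.

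\bibitem{keating} A. Keating, Lagrangian tori in four-dimensional Milnor fibres, Geom. Funct. Anal. 25 (2015), 1822--1901.

\bibitem{ksw} A. Keating, I. Smith, and M. Wemyss, Splitting symplectic monodromy, arXiv:2601.20438.

\bibitem{lekili-segal} Y. Lekili and E. Segal, Equivariant Fukaya categories at singular values, preprint, 2023.

\bibitem{orlov} D. Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.

\bibitem{pt} J. Pascaleff and D. Tonkonog, The wall-crossing formula and Lagrangian mutations, Adv. Math. 361 (2020), 106850.

\bibitem{seidel97} P. Seidel, $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings, Geom. Funct. Anal. 7 (1997), 1046--1095.

\bibitem{seidel08} P. Seidel, Fukaya categories and Picard-Lefschetz theory, European Math. Soc., 2008.

\bibitem{seidel10} P. Seidel, Suspending Lefschetz fibrations, with an application to local mirror symmetry, Comm. Math. Phys. 297 (2010), 515--528. Numbering refers to arXiv:0907.2063.

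\bibitem{seidel13} P. Seidel, Lectures on categorical dynamics and symplectic topology, lecture notes, MIT, 2013.

\bibitem{tonkonog} D. Tonkonog, From symplectic cohomology to Lagrangian enumerative geometry, arXiv:1711.03292.

\bibitem{ueda} K. Ueda, Homological mirror symmetry for toric del Pezzo surfaces, Comm. Math. Phys. 264 (2006), 71--85.

\end{thebibliography}
\end{document}
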